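\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\CC}{\mathscr C}
\newcommand{\K}{\mathcal K}
\newcommand{\de}{\mathfrak d}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\hconv}{\mathbin{\nabla}}
\newcommand{\height}{\operatorname{ht}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\GL}{\operatorname{GL}}
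\newcommand{\Jex}{J_{\mathrm{ex}}}
\newcommand{\Jfr}{J_{\mathrm{fr}}}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\newcommand{\vc}{\mathbf c}
\newcommand{\ve}{\mathbf e}
\newcommand{\vg}{\mathbf g}
\newcommand{\vs}{\mathbf s}
\newcommand{\one}{\mathbf 1}

\title[Real simple modules and a question of Lapid and M\'inguez]
{Real simple modules over quiver Hecke algebras\\ and\\ a question of Lapid and M\'inguez}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A representation $\pi$ of a general linear group over a non-archimedean local field is called $\square$-irreducible if $\pi\times\pi$ is irreducible. Lapid and M\'inguez asked whether every non-supercuspidal $\square$-irreducible $\pi$ embeds in a product $\pi_1\times\pi_2$ of two smaller $\square$-irreducible representations such that $\pi\times\pi_1$ is irreducible. We show that the answer is negative, already for representations supported on six unramified characters. More generally, let $R$ be the quiver Hecke algebra of type $A_n$ $(n\ge6)$, $D_n$ $(n\ge5)$ or $E_{6,7,8}$. For every $N$ we construct infinitely many real simple $R$-modules $M$ with the following property: whenever $M$ is the head of a convolution product $A\circ B$ of two non-trivial real simple modules, the R-matrix invariants $\de(A,M)$ and $\de(A,B)$ are larger than $N$.
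\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A simple object of an abelian monoidal category is called \emph{real} if its tensor square is simple. For modules over the \emph{quiver Hecke algebras} (\cite{KL09,R08}), the tensor product is the convolution product $\circ$. For representations of the groups $\GL_r(F)$, where $F$ is a non-archimedean local field, it is the parabolic induction $\times$, and the real simple objects are called \emph{$\square$-irreducible}. Leclerc (\cite{Lec03}) discovered that not all simple objects are real. Kang-Kashiwara-Kim-Oh showed that the product of a real simple module and a simple module has a simple head and a simple socle (\cite{KKKO15}), and that every cluster monomial is the class of a real simple module (\cite{KKKO18}). The converse of the last statement is expected (cf.\ \cite{HL10}), and Sakamoto (\cite{Sak26}) proved it for cluster algebras of acyclic type.

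For $\GL_r(F)$, Lapid-M\'inguez (\cite{LM18}) classified the $\square$-irreducible representations attached to regular multisegments. Recently, Droschl (\cite{Dro26}) proved that every rigid component of Lusztig's nilpotent variety gives a $\square$-irreducible representation. A basic tool in this subject is the following rule (\cite[Lemma 2.10]{LM18}; see also \cite{LM26}).
\begin{quote}
If $\pi_1$ and $\pi_2$ are $\square$-irreducible, $\pi\hookrightarrow\pi_1\times\pi_2$, and $\pi\times\pi_1$ is irreducible, then $\pi$ is $\square$-irreducible.
\end{quote}
At the end of \cite[\S\,3]{LM20}, Lapid and M\'inguez asked whether, conversely, every non-supercuspidal $\square$-irreducible $\pi$ admits such a pair with $\pi_1,\pi_2\ne\one$, where $\one$ is the unit object. An affirmative answer would give an inductive construction of all the $\square$-irreducible representations from the supercuspidal ones.

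The purpose of this paper is to answer this question in the negative. We shall see that the answer remains negative if the irreducibility of $\pi\times\pi_1$ is relaxed by any fixed amount. To a pair of simple modules $M,N$ over a symmetric quiver Hecke algebra, the R-matrices of Kang-Kashiwara-Kim (\cite{KKK18}) attach an integer $\de(M,N)\ge0$. If one of the two modules is real, then $\de(M,N)$ vanishes exactly when $M\circ N$ is simple. Our main result (Theorem~\ref{th:main}) is as follows.

\medskip
\emph{Let $R$ be the quiver Hecke algebra of type $A_n$ $(n\ge6)$, $D_n$ $(n\ge5)$ or $E_n$ $(n=6,7,8)$. Then there is a sequence of real simple $R$-modules $X_k$, whose heights tend to infinity, with the following property. For every $N$ and every sufficiently large $k$, if $X_k$ is the head of $A\circ B$ for real simple modules $A,B\not\simeq\one$, then
\[
\de(A,B)\ge\de(A,X_k)>N .
\]}

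Type $A_6$ with $N=0$ gives the answer to the question of Lapid and M\'inguez (Theorem~\ref{th:GL}). We also obtain a consequence for quantum affine algebras (Corollary~\ref{cor:affine}). The modules $X_k$ are cluster variables, so they do not contradict the expected description of real modules by cluster monomials. That problem is not settled here.

The idea of the proof can be explained in the following way. We take a seed containing two vertices joined by at least three arrows, and mutate at these two vertices alternately. The $X_k$ are the resulting cluster variables. We arrange in advance that
\begin{enumerate}[(1)]
\item each of the other exchangeable vertices is joined to these two vertices,
\item each of them has an arrow to one fixed frozen vertex.
\end{enumerate}
Property (1) forces a real module $A$ which is smaller than $X_k$ and nearly commutes with $X_k$ to be a cluster monomial in a nearby seed. Property (2) then prevents the other vertices from occurring in $A$. What remains is a problem in rank two, where we show that the cofactor $B$ cannot be real.

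We use the Laurent expansions of simple modules studied by Kashiwara-Kim (\cite{KK19}). The lower bound for $\de$ that we need is a special case of the comparison with the $F$-invariant due to Cao (\cite{Cao23}) and Sakamoto (\cite{Sak26}). The way we extract monomials from the Laurent phenomenon is familiar from the greedy elements of Lee-Li-Zelevinsky (\cite{LLZ14}), and our quivers are close relatives of the forks of Warkentin (\cite{War14}). We include proofs of the statements of this kind that we use.

The paper is organized as follows. In the first section, we recall R-matrices and the cluster structure on the Grothendieck ring. In the second section, we relate the Laurent expansions of simple modules to the invariant $\de$. The modules $X_k$ are constructed in the third section, and the main theorem is proved in the fourth. The last section contains the applications.

\section*{Convention}

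\begin{enumerate}[(i)]
\item The base field is $\C$.
\item For $a\in\Z$, we set $[a]_+=\max(a,0)$.
\item Modules over quiver Hecke algebras are finite-dimensional and graded. We identify two modules which differ by a grading shift.
\item For a finite set $J$, we denote by $\{\ve_i\}_{i\in J}$ the standard basis of $\Z^J$, and by $\va_i$ the $i$-th coordinate of $\va\in\Z^J$. The symbol $\vb_i$ is an exception: it denotes a column of an exchange matrix.
\end{enumerate}

\section{Quiver Hecke algebras and cluster algebras}

\subsection{R-matrices}

Let $\g$ be a simple Lie algebra of type $A$, $D$ or $E$. For $\beta$ in the positive root lattice, let $R(\beta)$ be the associated symmetric quiver Hecke algebra (\cite{KL09,R08}). We denote by $\CC$ the direct sum of the categories of $R(\beta)$-modules. It is a monoidal category under the convolution product $\circ$, with unit object $\one=R(0)$. For a non-zero $R(\beta)$-module $M$, we denote by $\height(M)$ the height of $\beta$. The height is additive under $\circ$, and $\one$ is the only simple module of height $0$.

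For non-zero modules $M$ and $N$, a non-zero homogeneous homomorphism
\[
\mathbf r_{M,N}\colon M\circ N\longrightarrow N\circ M,
\]
called the \emph{R-matrix}, was constructed in \cite[\S\,1]{KKK18}. Following \cite{KKKO18}, we denote its degree by $\La(M,N)$ and set
\[
\de(M,N)=\tfrac12\bigl(\La(M,N)+\La(N,M)\bigr).
\]
We denote by $M\hconv N$ the head of $M\circ N$.

\begin{prop}[{\cite{KKKO15}, \cite[\S\,3.2]{KKKO18}}]\label{prop:R}
Let $L$, $M$ and $N$ be simple modules.
\begin{enumerate}[\rm(i)]
\item If one of $M$ and $N$ is real, then $M\hconv N$ is simple. In this case, $M\circ N$ is simple if and only if $\de(M,N)=0$.
\item If $M$ is real, then $N\mapsto M\hconv N$ is injective on the isomorphism classes of simple modules.
\item For any composition factor $S$ of $M\circ N$, we have
\[
\La(L,S)\le\La(L,M)+\La(L,N),\qquad \La(S,L)\le\La(M,L)+\La(N,L).
\]
\item If $L$ and $M$ are real and $\de(L,M)=0$, then
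\[
\La(L,M\hconv N)=\La(L,M)+\La(L,N).
\]
\end{enumerate}
\end{prop}

\subsection{Seeds}

Let $\K$ be the Grothendieck ring of $\CC$ with rational coefficients, where the grading shift is ignored. The classes of simple modules form a basis of $\K$, and $\K$ is graded by the height.

Let $J=\Jex\sqcup\Jfr$ be a finite set, divided into exchangeable and frozen vertices. A \emph{seed} $t$ consists of a cluster $(x_i)_{i\in J}$ and a quiver on $J$ without loops and $2$-cycles. Arrows between two frozen vertices are disregarded. We set
\[
b_{ij}=b_{ij}(t)=\sharp\{i\to j\}-\sharp\{j\to i\},\qquad
\vb_j=\sum_{i\in J}b_{ij}\ve_i\quad(j\in\Jex).
\]
The mutation $\mu_k$ at $k\in\Jex$ replaces $x_k$ by the element $x'_k$ defined by
\[
x_kx'_k=\prod_ix_i^{[b_{ik}]_+}+\prod_ix_i^{[b_{ki}]_+}.
\]
It reverses the arrows incident to $k$, and it replaces $b_{ij}$ $(i,j\ne k)$ by
\begin{equation}\label{eq:mut}
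b'_{ij}=b_{ij}+[b_{ik}]_+[b_{kj}]_+-[b_{jk}]_+[b_{ki}]_+ .
\end{equation}

\begin{theorem}[\cite{GLS11,KKKO18}]\label{th:cat}
The ring $\K$ is a polynomial ring in finitely many homogeneous elements of positive height. It is a cluster algebra in which the frozen variables are not inverted, and any reduced expression of the longest element of the Weyl group gives one of its seeds. For every seed $t$, the following statements hold.
\begin{enumerate}[\rm(i)]
\item For $\va\in\Z_{\ge0}^J$, the cluster monomial $x^\va$ is the class of a real simple module $M_t(\va)$.
\item We have $\sum_{j\in J}\La\bigl(M_t(\ve_i),M_t(\ve_j)\bigr)\,b_{jk}=-2\delta_{ik}$ for $i\in J$ and $k\in\Jex$.
\end{enumerate}
\end{theorem}

We omit $t$ when there is no danger of confusion. By (i), we have $M(\va)\circ M(\vc)\simeq M(\va+\vc)$. Hence Proposition~\ref{prop:R} (i) and (iv) show that $(\va,\vc)\mapsto\La(M(\va),M(\vc))$ extends to a skew-symmetric bilinear form $\la=\la_t$ on $\Z^J$. Then (ii) reads
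\begin{equation}\label{eq:compat}
\la(\vb_k,\va)=-\la(\va,\vb_k)=2\va_k\qquad(k\in\Jex,\ \va\in\Z^J).
\end{equation}
By the Laurent phenomenon (\cite[Proposition 11.2]{FZ03}), every element of $\K$ is a Laurent polynomial in the cluster of any seed, and the frozen variables occur in it with non-negative exponents.

\subsection{The mutation type}

Hereafter we assume that
\begin{equation}\label{eq:wild}
\text{$\g$ is of type $A_n$ $(n\ge6)$, $D_n$ $(n\ge5)$ or $E_n$ $(n=6,7,8)$.}
\end{equation}
This assumption is used only through the next lemma.

\begin{lemma}\label{lem:wild}\hfill
\begin{enumerate}[\rm(i)]
\item In every seed, the full subquiver on $\Jex$ is connected.
\item There is a vertex $f\in\Jfr$ which is joined to some exchangeable vertex in every seed.
\item There is a seed with $b_{uv}\ge3$ for some $u,v\in\Jex$.
\end{enumerate}
\end{lemma}

\begin{proof}
The properties in (i) and (ii) are invariant under mutation. They are visible in the standard initial seeds, whose quivers are a triangular grid in type $A$, and the triangle product of a Dynkin quiver with a linear quiver in types $D$ and $E$.

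Let us show (iii). The Dynkin diagram of $\g$ contains $A_5$ or $D_4$. For these two types, the exchangeable part of the quiver is mutation equivalent to $E_8^{(1,1)}$ and $E_6^{(1,1)}$, respectively (\cite{GLS07}). Take a reduced expression which begins with one for the longest element of this subdiagram. Then the quiver on $\Jex$ has a full subquiver of type $E_8^{(1,1)}$ or $E_6^{(1,1)}$, and hence it is not block decomposable. It is connected and has at least $15$ vertices. By \cite{FST12}, a connected quiver of finite mutation type with more than $10$ vertices is block decomposable. Therefore our mutation class is infinite, and the multiplicities of arrows in it are unbounded.
\end{proof}

We fix a frozen vertex $f$ as in (ii).

\section{Laurent expansions of simple modules}

In this section we fix a seed $t$. For a simple module $X$, we denote by $\Supp(X)\subset\Z^J$ the set of exponents which occur in the Laurent expansion of $[X]$. Since $[X]$ is homogeneous, we have
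\[
\height(X)=\sum_{i\in J}\vs_i\height(x_i)\qquad\text{for any }\vs\in\Supp(X).
\]

\subsection{Leading exponents}

The construction in this subsection is due to Kashiwara-Kim (\cite{KK19}). Let $X$ be a simple module, and take $\vc\in\Z_{\ge0}^J$ such that $\vc+\Supp(X)\subset\Z_{\ge0}^J$. Then $x^\vc[X]$ is a linear combination of cluster monomials. Hence the composition factors of $M(\vc)\circ X$ are exactly the $M(\vc+\vs)$ with $\vs\in\Supp(X)$. We define $\vg(X)=\vg_t(X)\in\Supp(X)$ by
\[
M(\vc)\hconv X\simeq M\bigl(\vc+\vg(X)\bigr).
\]
For $\va,\vc\in\Z_{\ge0}^J$, the module $M(\va)\circ M(\vc)\circ X$ has a simple head, so that
\begin{equation}\label{eq:assoc}
M(\va)\hconv\bigl(M(\vc)\hconv X\bigr)\simeq M(\va+\vc)\hconv X .
\end{equation}
It follows that $\vg(X)$ does not depend on $\vc$. Note that $\vg(M(\va))=\va$.

\begin{lemma}\label{lem:g}
Let $X$ and $Y$ be simple modules, $\va\in\Z_{\ge0}^J$ and $\vs\in\Supp(X)$.
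\begin{enumerate}[\rm(i)]
\item If $\vg(X)=\vg(Y)$, then $X\simeq Y$.
\item $\vg(M(\va)\hconv X)=\va+\vg(X)$.
\item $\La(M(\va),X)=\la(\va,\vg(X))\ge\la(\va,\vs)$.
\item $\La(X,Y)\ge\la(\vs,\vg(Y))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) follows from Proposition~\ref{prop:R} (ii), and (ii) follows from \eqref{eq:assoc}.

Take $\vc$ as above. By Proposition~\ref{prop:R} (iii) and (iv), we have
\[
\la(\va,\vc+\vs)\le\la(\va,\vc)+\La(M(\va),X)=\la(\va,\vc+\vg(X)),
\]
which gives (iii). Applying (iii) to $Y$ and using Proposition~\ref{prop:R} (iii), we obtain
\[
\la(\vc+\vs,\vg(Y))=\La(M(\vc+\vs),Y)\le\la(\vc,\vg(Y))+\La(X,Y),
\]
which gives (iv).
\end{proof}

\subsection{Lower bounds for \texorpdfstring{$\de$}{d}}

\begin{lemma}\label{lem:div}
Let $X$ be a simple module and $i\in\Jex$. Let $\vs\in\Supp(X)$, and assume that $r:=-\vs_i>0$.
\begin{enumerate}[\rm(i)]
\item The coefficient of $x_i^{-r}$ in $[X]$ is divisible by $(1+x^{\vb_i})^r$ in the ring of Laurent polynomials in the other variables.
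\item We have $r\le\de(X,M(\ve_i))$.
\item If $\la(\ve_i,\vs)=\la(\ve_i,\vg(X))$, then $\vs+n\vb_i\in\Supp(X)$ for some $n\ge r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The product $x_ix'_i$ is equal to $1+x^{\vb_i}$ times a monomial in the other variables. Since $[X]$ is also a Laurent polynomial in the cluster of $\mu_i(t)$, we obtain (i).

The divisibility in (i) holds separately for each coset of $\Z\vb_i$. Hence the intersection of $\Supp(X)$ with $\vs+\Z\vb_i$ has end points $\vs'$ and $\vs'+n\vb_i$ with $n\ge r$. By Lemma~\ref{lem:g} (iii), (iv) and \eqref{eq:compat}, we have
\[
2\de(X,M(\ve_i))\ge\la(\vs'+n\vb_i,\ve_i)+\la(\ve_i,\vs')=2n,
\]
which proves (ii). In (iii), the exponent $\vs$ maximizes $\la(\ve_i,\,\cdot\,)$ on $\Supp(X)$. Since $\la(\ve_i,\vb_i)=-2$, we have $\vs=\vs'$.
\end{proof}

The following inequality is a special case of a result of Sakamoto (\cite{Sak26}; see also \cite{Cao23}).

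\begin{lemma}\label{lem:F}
Let $X$ and $Y$ be simple modules. If $\vg(X)+\sum_{i\in\Jex}n_i\vb_i$ belongs to $\Supp(X)$, then
\[
\de(X,Y)\ge\sum_{i\in\Jex}n_i\,\vg(Y)_i .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:g} (iv), we have
\[
\La(X,Y)\ge\la\Bigl(\vg(X)+\sum_in_i\vb_i,\ \vg(Y)\Bigr),\qquad
\La(Y,X)\ge\la(\vg(Y),\vg(X)).
\]
We add the two inequalities and use \eqref{eq:compat}.
\end{proof}

\section{A sequence of real simple modules}

\subsection{Alternating mutations}

A \emph{marked seed} is a triple $(t,u,v)$ of a seed $t$ and $u,v\in\Jex$ such that $m:=b_{uv}(t)\ge3$. Its \emph{successor} is the marked seed $(\mu_u(t),v,u)$, which has the same value of $m$. Let $(t_k,u_k,v_k)$ be the $k$-th successor of $(t,u,v)$. For $w\in J\setminus\{u,v\}$, set
\[
\al_{-1}(w)=b_{vw}(t),\qquad \al_k(w)=b_{wu_k}(t_k)\quad(k\ge0).
\]
By the mutation rule, we have for $k\ge0$
\begin{equation}\label{eq:rec}
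b_{v_kw}(t_k)=\al_{k-1}(w),\qquad \al_{k+1}(w)=m[\al_k(w)]_+-\al_{k-1}(w).
\end{equation}
We say that $w$ is \emph{attached} if it is joined to $u$ or $v$ in $t$. If $w$ is not attached, then $\al_k(w)=0$ for all $k$. The recursion can also be solved backwards, so the set of attached vertices does not change when we pass to the successor.

\begin{lemma}\label{lem:grow}
If $w$ is attached, then $\al_{k+1}(w)\ge2\al_k(w)>0$ for $k\gg0$.
\end{lemma}

\begin{proof}
Write $\al_k=\al_k(w)$. If $\al_k>0$ and $\al_k\ge\al_{k-1}$ for some $k\ge0$, then $\al_{k+1}\ge(m-1)\al_k\ge2\al_k$, and the same condition holds for $k+1$.

Assume that there is no such $k$. Then every positive term $\al_k$ $(k\ge0)$ is strictly smaller than the preceding one, and hence $\al_k\le0$ for $k\gg0$. For such $k$ we have $\al_{k+1}=-\al_{k-1}$. Therefore $\al_k=0$ for $k\gg0$, and $w$ is not attached.
\end{proof}

\subsection{Choice of a marked seed}

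For a marked seed $(t,u,v)$, we set
\[
W=(\Jex\cup\{f\})\setminus\{u,v\}.
\]

\begin{definition}
A marked seed is \emph{cyclic} if $\al_0(w)>\al_{-1}(w)>0$ for all $w\in W$.
\end{definition}

In a cyclic marked seed, each $w\in W$ lies on an oriented triangle $u\to v\to w\to u$.

\begin{lemma}\label{lem:succ}
Assume that $\al_0(w)>[\al_{-1}(w)]_+$ for all $w\in W$. Then $(t_k,u_k,v_k)$ is cyclic for every $k\ge1$, and the full subquiver of $t_k$ on $W$ does not depend on $k\ge0$.
\end{lemma}

\begin{proof}
By \eqref{eq:rec} we have $\al_1(w)>\al_0(w)>0$ for $w\in W$. Since there is no arrow from $u$ to $W$, the mutation $\mu_u$ does not change the arrows within $W$. The assertion follows by induction on $k$.
\end{proof}

\begin{lemma}\label{lem:cyclic}
There exists a cyclic marked seed.
\end{lemma}

\begin{proof}
Marked seeds exist by Lemma~\ref{lem:wild} (iii). Choose one for which the number of attached vertices in $W$ is maximal. By Lemma~\ref{lem:grow}, it is enough to show that every vertex of $W$ is attached. By the same lemma, we may assume that $b_{wu}\ge3$ for every attached $w$.

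Assume that some vertex of $W$ is not attached. Then there is an attached $w\in W\cap\Jex$ which is joined to a non-attached $w'\in W$. Indeed, this follows from Lemma~\ref{lem:wild} (i) if some exchangeable vertex of $W$ is not attached, and from Lemma~\ref{lem:wild} (ii) otherwise. Now $(t,w,u)$ is a marked seed. Its attached vertices include $v$, $w'$ and all the previously attached vertices other than $w$. This contradicts the maximality.
\end{proof}

\begin{prop}\label{prop:seed}
There exists a cyclic marked seed such that $b_{zf}>0$ for every $z\in W\cap\Jex$.
\end{prop}

\begin{proof}
We say that a subset $G\subset W\cap\Jex$ is \emph{initial} if $b_{yw}>0$ for all $y\in G$ and $w\in W\setminus G$. The empty set is initial. Choose a cyclic marked seed $(t,u,v)$ and an initial subset $G$ such that $\sharp G$ is maximal. It is enough to show that $G=W\cap\Jex$.

Assume that $z\in(W\cap\Jex)\setminus G$. By Lemmas~\ref{lem:grow} and \ref{lem:succ}, we may pass to a successor and assume that all the numbers $b_{wu}$ and $b_{vw}$ $(w\in W)$ are larger than $m$ and larger than the multiplicities of the arrows within $W$. Set $t'=\mu_z(t)$ and $b'_{ij}=b_{ij}(t')$. By \eqref{eq:mut}, we have
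\[
b'_{uz}=b_{zu}\ge3,\qquad b'_{vu}=b_{vz}b_{zu}-m>b_{vz}=b'_{zv}>0,
\]
and, for $w\in W\setminus\{z\}$,
\begin{align*}
b'_{wu}&=b_{wu}+[b_{wz}]_+\,b_{zu}>|b'_{zw}|,\\
b'_{vw}&=b_{vw}+b_{vz}\,[b_{zw}]_+>0 .
\end{align*}
Hence $(t',u,z)$ is a marked seed. The corresponding set of vertices is $W'=(W\setminus\{z\})\cup\{v\}$, and the assumption of Lemma~\ref{lem:succ} is satisfied.

Let $y\in G$ and $w\in W\setminus(G\cup\{z\})$. Since $b_{yz}>0$, we have
\[
b'_{yw}=b_{yw}+b_{yz}\,[b_{zw}]_+>0 .
\]
Thus $G\cup\{v\}$ is an initial subset of $W'$. By Lemma~\ref{lem:succ}, the successor of $(t',u,z)$ is cyclic, and $G\cup\{v\}$ is still initial there. This contradicts the maximality of $\sharp G$.
\end{proof}

\subsection{The modules \texorpdfstring{$X_k$}{Xk}}\label{subsec:X}

We take a marked seed as in Proposition~\ref{prop:seed} and replace it by a sufficiently high successor. By Lemmas~\ref{lem:grow} and \ref{lem:succ}, the resulting sequence $(t_k,u_k,v_k)_{k\ge0}$ has the following properties, where $J'=J\setminus\{u,v\}$.
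\begin{enumerate}[(a)]
\item The vectors $\al_k=(\al_k(w))_{w\in J'}$ $(k\ge-1)$ have non-negative entries, and $\al_{k+1}=m\al_k-\al_{k-1}$.
\item For $z\in J'\cap\Jex$, the numbers $\al_k(z)$ are positive and tend to infinity.
\item For $z\in J'\cap\Jex$, we have $b_{zf}(t_k)>0$ for all $k\ge0$.
\end{enumerate}

\begin{definition}
We denote by $X_k$ the real simple module $M_{t_k}(\ve_{u_k})$.
\end{definition}

The cluster of $t_k$ consists of $[X_k]$, $[X_{k+1}]$ and the $x_w$ $(w\in J')$, the latter being independent of $k$. We write exponents with respect to $t_k$ as $(a,b\,;\gamma)\in\Z\times\Z\times\Z^{J'}$ in this order. In the seed $t_k$ we have
\begin{equation}\label{eq:columns}
\vb_{u_k}=(0,-m\,;\al_k),\qquad \vb_{v_k}=(m,0\,;-\al_{k-1}),
\end{equation}
and the exchange relation is
\begin{equation}\label{eq:exch}
[X_k][X_{k+2}]=[X_{k+1}]^m+x^{\al_k}.
\end{equation}

Let $\xi>1$ be the irrational number with $\xi+\xi^{-1}=m$, and set
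\[
c_r=\frac{\xi^r-\xi^{-r}}{\xi-\xi^{-1}}\qquad(r\ge-1).
\]
These are integers, increasing in $r$, with $c_{-1}=-1$, $c_0=0$, $c_1=1$ and
\begin{equation}\label{eq:c}
c_{r+1}=mc_r-c_{r-1},\qquad c_r^2-c_{r-1}c_{r+1}=1,\qquad c_r-\xi c_{r-1}=\xi^{1-r}.
\end{equation}
Set $h_k=\height(X_k)$. By \eqref{eq:exch} we have $h_k+h_{k+2}=mh_{k+1}$. Since the $h_k$ are positive integers, we obtain
\begin{equation}\label{eq:h}
\lim_{k\to\infty}h_k\xi^{-k}\in\mathbb R_{>0}.
\end{equation}
In particular, $h_{k+1}/h_k\to\xi$, and $h_k$ is increasing for $k\gg0$.

We write $\vg_k$ for $\vg_{t_k}$.

\begin{lemma}\label{lem:gX}
For $k,r,a,b\in\Z_{\ge0}$ and $\gamma\in\Z_{\ge0}^{J'}$, we have
\[
\vg_k\bigl(M_{t_{k+r}}(a,b\,;\gamma)\bigr)=(-ac_{r-1}-bc_r,\ ac_r+bc_{r+1}\,;\gamma).
\]
In particular, $\vg_k(X_{k+r})=(-c_{r-1},c_r\,;0)$.
\end{lemma}

\begin{proof}
We work in the seed $t_k$, and set $\ell=\la(\ve_u+\ve_v,\,\cdot\,)$. By Lemma~\ref{lem:g} (iii), $\vg_k(X)$ maximizes $\ell$ on $\Supp(X)$ for any simple $X$. The $\ell$-maximal part of a Laurent polynomial is multiplicative. Hence it is enough to show that $\vs^{(r)}:=(-c_{r-1},c_r\,;0)$ is the only $\ell$-maximal exponent of $[X_{k+r}]$.

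This is obvious for $r=0,1$. Let $r\ge1$, and assume it for $r-1$ and $r$. By (a), we have $\al_{k+r-1}=c_r\al_k-c_{r-1}\al_{k-1}$. Hence \eqref{eq:columns} gives
\[
(0,0\,;\al_{k+r-1})-m\vs^{(r)}=c_r\vb_{u_k}+c_{r-1}\vb_{v_k}.
\]
By \eqref{eq:compat}, $\ell$ takes the value $-2(c_r+c_{r-1})<0$ on this vector. Therefore $m\vs^{(r)}$ is the only $\ell$-maximal exponent of
\[
[X_{k+r}]^m+x^{\al_{k+r-1}}=[X_{k+r-1}][X_{k+r+1}].
\]
Since $m\vs^{(r)}-\vs^{(r-1)}=\vs^{(r+1)}$, the induction proceeds.
\end{proof}

\begin{lemma}\label{lem:rank2}
Let $X$ be a simple module with $\vg_k(X)=(-p,q\,;\gamma)$, where $p>0$ and $q\ge0$.
\begin{enumerate}[\rm(i)]
\item There are integers $n_1\ge p$ and $n_2\ge[mn_1-q]_+$ such that
\[
\vg_k(X)+n_1\vb_{u_k}+n_2\vb_{v_k}\in\Supp(X).
\]
\item If $X$ is real and $q>\xi^{-1}p$, then $q>\xi p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{lem:div} (iii), we have $\vs:=\vg_k(X)+n_1\vb_{u_k}\in\Supp(X)$ for some $n_1\ge p$. The $v_k$-coordinate of $\vs$ is $q-mn_1$. If it is non-negative, we take $n_2=0$. Otherwise we apply Lemma~\ref{lem:div} (iii) to $\vs$ and $v_k$, which is allowed because $\la(\ve_{v_k},\vb_{u_k})=0$.

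(ii) We have $\de(X,X)=0$ and $mq>p$. Hence Lemma~\ref{lem:F} and (i) give
\begin{align*}
0&\ge-n_1p+n_2q\ge n_1(mq-p)-q^2\\
&\ge mpq-p^2-q^2=-(q-\xi p)(q-\xi^{-1}p).
\end{align*}
Therefore $q\ge\xi p$, and the equality is excluded since $\xi$ is irrational.
\end{proof}

\section{Factorizations of the modules \texorpdfstring{$X_k$}{Xk}}

Throughout this section, we fix an integer $N\ge0$. The expression ``for $k\gg0$'' refers to a bound which depends on $N$ and on the sequence chosen in \S\,\ref{subsec:X}, but not on the modules $A$ and $B$ below.

\subsection{Denominators}

\begin{prop}\label{prop:denom}
The following holds for $k\gg0$. Let $A$ be a simple module with $\height(A)\le h_{k+1}$ and $\de(A,X_{k+1})\le N$. Then, for every $l\ge0$, the variables $x_w$ $(w\in J')$ have non-negative exponents in the Laurent expansion of $[A]$ with respect to $t_l$.
\end{prop}

\begin{proof}
The assertion holds for the frozen variables. Let us fix $z\in J'\cap\Jex$.

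(1) Let $\mathcal O_l$ be the localization of the polynomial ring in the cluster of $t_l$ at the prime ideal generated by $x_z$. Since $\al_l(z)>0$, the relation \eqref{eq:exch} shows that $[X_{l+2}]$ is a unit in $\mathcal O_l$, and that the residue classes $y_i$ of $[X_i]$ satisfy
\[
y_ly_{l+2}=y_{l+1}^m .
\]
Hence the residue classes of the variables of $t_{l+1}$ other than $x_z$ are algebraically independent, and $\mathcal O_{l+1}\subset\mathcal O_l$. The opposite inclusion is proved in the same way. Thus the discrete valuation ring $\mathcal O_l$ does not depend on $l$, and we have
\begin{equation}\label{eq:y}
y_l=y_0^{-c_{l-1}}y_1^{c_l}\qquad(l\ge0).
\end{equation}
In particular, the smallest exponent $-r$ of $x_z$ in $[A]$ does not depend on $l$. Let $\Phi$ be the residue class of $x_z^r[A]$. For each $l$, it is represented by the coefficient of $x_z^{-r}$ in the expansion of $[A]$ with respect to $t_l$.

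\smallskip
(2) Write $\Phi$ as a Laurent polynomial in $y_k$ and $y_{k+1}$, with coefficients in the remaining variables, and let $y_k^ay_{k+1}^b$ be a monomial which occurs in it. We shall bound $|a|$ independently of $k\ge1$ and $A$.

The ring $\K$ is generated by finitely many homogeneous elements of positive height. Hence there is a constant $C_0$ such that, for any simple $X$, the exponents of $[X]$ with respect to $t_0$ have coordinates of absolute value at most $C_0\height(X)$. By \eqref{eq:y}, the exponent of $y_1$ in $y_k^ay_{k+1}^b$ is $ac_k+bc_{k+1}$. Set $\theta=c_k/c_{k+1}$, so that $1/m\le\theta<1$. By \eqref{eq:h}, there is a constant $C$ such that
\begin{equation}\label{eq:strip}
|b+\theta a|\le C_0\,h_{k+1}/c_{k+1}\le C .
\end{equation}
On the other hand, we have $y_k^ay_{k+1}^b=y_{k+1}^{b+ma}y_{k+2}^{-a}$. Applying Lemma~\ref{lem:div} (ii) to the variable $[X_{k+1}]$ in the seeds $t_k$ and $t_{k+1}$, we obtain
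\[
b\ge-N,\qquad b+ma\ge-N .
\]
Together with \eqref{eq:strip}, these inequalities give $\theta a\le C+N$ and $(m-\theta)a\ge-(C+N)$. Therefore
\begin{equation}\label{eq:bound}
|a|\le m(C+N).
\end{equation}

\smallskip
(3) Assume that $r>0$. By Lemma~\ref{lem:div} (i) for the seed $t_k$, the Laurent polynomial $\Phi$ is divisible by $1+x^{\vb_z}$. The $u_k$-coordinate of $\vb_z$ is $-\al_k(z)$. Hence $\Phi$ contains two monomials whose exponents of $y_k$ differ by at least $\al_k(z)$. Since $\al_k(z)\to\infty$, this contradicts \eqref{eq:bound} for $k\gg0$.
\end{proof}

\subsection{Real modules which nearly commute with \texorpdfstring{$X_{k+1}$}{X(k+1)}}

We fix an integer $\rho\ge1$ such that $c_\rho>N$.

\begin{prop}\label{prop:mono}
The following holds for $k\gg0$. Let $A$ be a real simple module with $\height(A)<h_{k+1}$ and $\de(A,X_{k+1})\le N$. Then $[A]$ is a cluster monomial of $t_l$ for some $l$ with $k+1-\rho\le l\le k$.
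\end{prop}

\begin{proof}
Set $j=k+1-\rho$. By Lemma~\ref{lem:gX}, we have
\[
\vg_j(X_{k+1})=(-c_{\rho-1},c_\rho\,;0).
\]
Write $\vg_j(A)=(-p,q\,;\gamma)$. Then $\gamma\in\Z_{\ge0}^{J'}$ by Proposition~\ref{prop:denom}.

Assume that $q<0$. By Lemma~\ref{lem:div} (iii), we have $\vg_j(A)+n\vb_{v_j}\in\Supp(A)$ for some $n\ge1$. Then Lemma~\ref{lem:F} gives $\de(A,X_{k+1})\ge c_\rho>N$, which is a contradiction. Hence $q\ge0$.

Next, assume that $p>0$ and $q\le\xi^{-1}p$. Take $n_1,n_2$ as in Lemma~\ref{lem:rank2} (i). Since $q\le n_1$, we have $n_2\ge(m-1)n_1\ge2n_1$. Lemma~\ref{lem:F} gives
\[
\de(A,X_{k+1})\ge-n_1c_{\rho-1}+n_2c_\rho\ge n_1c_\rho>N,
\]
which is again a contradiction.

By Lemma~\ref{lem:rank2} (ii), we conclude that
\[
\text{either $p\le0\le q$, \ or \ $q>\xi p>0$.}
\]
By \eqref{eq:c}, any two consecutive vectors in the sequence
\[
(-c_{r-1},c_r)_{r\ge0}=\bigl((1,0),\,(0,1),\,(-1,m),\,\ldots\bigr)
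\]
form a basis of $\Z^2$, and $c_r/c_{r-1}$ $(r\ge2)$ decreases to $\xi$. Hence
\[
(-p,q)=a(-c_{r-1},c_r)+b(-c_r,c_{r+1})\qquad\text{for some }r,a,b\in\Z_{\ge0}.
\]
Lemmas~\ref{lem:gX} and \ref{lem:g} (i) now show that
\[
[A]=[X_{j+r}]^a\,[X_{j+r+1}]^b\,x^\gamma .
\]
Since $\height(A)<h_{k+1}$ and $h_i$ is increasing for $i\gg0$, no $X_i$ with $i>k$ occurs here with a positive exponent. Thus we can take $l=\min(j+r,k)$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{th:main}
Assume \eqref{eq:wild}, and let $X_k$ be the real simple modules defined in {\rm\S\,\ref{subsec:X}}. For every $N\ge0$, the following holds for $k\gg0$. If $A$ and $B$ are real simple modules, not isomorphic to $\one$, such that $A\hconv B\simeq X_k$, then
\[
\de(A,B)\ge\de(A,X_k)>N .
\]
\end{theorem}

\begin{proof}
The first inequality follows from Proposition~\ref{prop:R} (iii) and $\de(A,A)=0$. To prove the second, we shift the index by one, and assume that
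\[
A\hconv B\simeq X_{k+1},\qquad \de(A,X_{k+1})\le N .
\]
Since $B\not\simeq\one$, we have $\height(A)<h_{k+1}$. By Proposition~\ref{prop:mono}, we can write $A\simeq M_{t_l}(a,b\,;\gamma)$, where $r:=k+1-l$ satisfies $1\le r\le\rho$. We work in the seed $t_l$. By Lemmas~\ref{lem:g} (ii) and \ref{lem:gX}, we have
\[
\vg_l(B)=(-p,q\,;-\gamma),\qquad p=c_{r-1}+a\ge0,\qquad q=c_r-b .
\]

\smallskip
(1) Let us show that $\gamma=0$. The frozen coordinates of the elements of $\Supp(B)$ are non-negative. Hence $\gamma_w=0$ for $w\in\Jfr$. Assume that $\gamma_z>0$ for some $z\in J'\cap\Jex$. By Lemma~\ref{lem:div} (iii), we have $\vg_l(B)+n\vb_z\in\Supp(B)$ for some $n\ge1$. The $f$-coordinate of this exponent is $-n\,b_{zf}(t_l)$, which is negative by (c) in \S\,\ref{subsec:X}. This is a contradiction.

\smallskip
(2) By (1), we have
\[
0<\height(B)=q\,h_{l+1}-p\,h_l .
\]
Hence $1\le q\le c_\rho$ and $p/q<h_{l+1}/h_l$. The irrational number $\xi$ has a positive distance from the set of rational numbers with denominator at most $c_\rho$. Since $h_{l+1}/h_l\to\xi$ and $l\ge k+1-\rho$, we obtain $p/q<\xi$ for $k\gg0$.

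\smallskip
(3) Since $B$ is real, Lemma~\ref{lem:rank2} (ii) gives $q>\xi p$ if $p>0$. This inequality also holds if $p=0$. By \eqref{eq:c}, we obtain
\[
0<q-\xi p=\xi^{1-r}-b-\xi a\le1-b-\xi a .
\]
Therefore $a=b=0$. Together with (1), this means that $A\simeq\one$, which contradicts our assumption.
\end{proof}

\begin{remark}
The theorem is not vacuous: factorizations of $X_k$ into two real simple modules do exist. Indeed, any simple module $M\not\simeq\one$ has the form $L(i)^{\circ\varepsilon}\hconv M_0$ with $\varepsilon>0$, where $L(i)$ is a simple module of height one and $M_0=\tilde e_i^{\max}M$. If $M$ is real, then so is $M_0$, since $M_0\circ M_0\simeq\tilde e_i^{\max}(M\circ M)$. For $M=X_k$ with $h_k>1$ we have $M_0\not\simeq\one$, because a cluster variable is not a proper power in $\K$.
\end{remark}

\section{Applications}

\subsection{General linear groups}

Let $F$ be a non-archimedean local field, and let $\nu=|\cdot|$ be its absolute value, regarded as a character of $\GL_1(F)$. Let $\mathcal R$ be the category of smooth representations of finite length of the groups $\GL_r(F)$ $(r\ge0)$ whose composition factors have supercuspidal support in $\{\nu,\nu^2,\ldots,\nu^6\}$.

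Taking the Iwahori-fixed vectors (\cite{Bor76}) and applying the isomorphism of Brundan-Kleshchev and Rouquier (\cite{BK09,R08}), we obtain an equivalence between $\mathcal R$ and the category of finite-dimensional nilpotent ungraded modules over the quiver Hecke algebras of type $A_6$. It can be normalized so that $\times$ corresponds to $\circ$ (see, for example, \cite{Gur21}). Every simple object of the latter category admits a grading, unique up to shift. Hence the irreducible representations in $\mathcal R$ correspond to the simple objects of $\CC$, and the $\square$-irreducible ones correspond to the real ones.

\begin{theorem}\label{th:GL}
There are infinitely many non-supercuspidal $\square$-irreducible representations $\pi$, with supercuspidal support in $\{\nu^{-1},\ldots,\nu^{-6}\}$, which have the following property: there are no $\square$-irreducible representations $\pi_1,\pi_2\ne\one$ such that $\pi\hookrightarrow\pi_1\times\pi_2$ and $\pi\times\pi_1$ is irreducible.
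\end{theorem}

\begin{proof}
Take $\g$ of type $A_6$ and $N=0$ in Theorem~\ref{th:main}. For $k\gg0$, let $\sigma_k\in\mathcal R$ be the representation of $\GL_{h_k}(F)$ corresponding to $X_k$, and let $\pi=\sigma_k^\vee$ be its contragredient. Then $\pi$ is $\square$-irreducible, and it is not supercuspidal because $h_k>1$.

Assume that $\pi_1$ and $\pi_2$ exist. Then $\sigma_k$ is a quotient of $\pi_1^\vee\times\pi_2^\vee$. Comparing the supercuspidal supports, we see that $\pi_1^\vee$ and $\pi_2^\vee$ belong to $\mathcal R$. They correspond to real simple modules $A,B\not\simeq\one$ such that $A\hconv B\simeq X_k$ and $X_k\circ A$ is simple. By Proposition~\ref{prop:R} (i) we have $\de(A,X_k)=0$, which contradicts Theorem~\ref{th:main}.

Since $h_k\to\infty$, we obtain infinitely many $\pi$.
\end{proof}

\begin{remark}
The question in \cite{LM20} prescribes which of the two factors commutes with $\pi$. The same question for the other factor also has a negative answer. Indeed, an irreducible representation embeds in $\pi_1\times\pi_2$ if and only if it is a quotient of $\pi_2\times\pi_1$ (\cite[\S\,2]{LM20}), so the $\sigma_k$ are counterexamples. We do not decide the weaker question in which the commuting factor may be chosen depending on $\pi$. Note, however, that the bound $\de(A,B)>N$ in Theorem~\ref{th:main} is symmetric in the two factors.
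\end{remark}

\subsection{Quantum affine algebras}

Let $U'_q(\widehat\g)$ be the untwisted quantum affine algebra of $\g$, with $q$ an indeterminate. Let $L(\mathsf m)$ be its finite-dimensional simple module with dominant monomial $\mathsf m$. For simple modules $V$ and $V'$, we denote by $\de(V,V')$ the sum of the orders of the poles at $z=1$ of the two normalized R-matrices $R^{\mathrm{norm}}_{V,V'}(z)$ and $R^{\mathrm{norm}}_{V',V}(z)$.

\begin{corollary}\label{cor:affine}
Assume \eqref{eq:wild}. For every $N\ge0$, there are real simple $U'_q(\widehat\g)$-modules $L(\mathsf m)$, with $\mathsf m$ of arbitrarily large degree, which have the following property. Let $\mathsf m=\mathsf m'\mathsf m''$ with dominant monomials $\mathsf m',\mathsf m''\ne1$. If $L(\mathsf m')$ and $L(\mathsf m'')$ are real and $L(\mathsf m)$ is a quotient of $L(\mathsf m')\otimes L(\mathsf m'')$, then $\de\bigl(L(\mathsf m'),L(\mathsf m'')\bigr)>N$.
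\end{corollary}

\begin{proof}
Let $\mathcal C_Q$ be the category of Hernandez-Leclerc (\cite{HL15}) attached to a Dynkin quiver $Q$ of $\g$. Its simple objects are the $L(\mathsf m)$ with $\mathsf m$ a monomial in a certain finite set of variables. There is an exact tensor functor $\mathcal F\colon\CC\to\mathcal C_Q$ which induces a bijection on the simple objects (\cite{KKK18,KKK15}), after an extension of the base field. It preserves $\de$ (\cite{KKOP24}).

Take $L(\mathsf m)=\mathcal F(X_k)$ with $k\gg0$. These are infinitely many distinct objects of $\mathcal C_Q$, so the degree of $\mathsf m$ is unbounded. The modules $L(\mathsf m')$ and $L(\mathsf m'')$ belong to $\mathcal C_Q$, and hence they are the images of real simple modules $A,B\not\simeq\one$. Their tensor product has a simple head (\cite{KKKO15}), which must be $\mathcal F(A\hconv B)$. Thus $A\hconv B\simeq X_k$, and Theorem~\ref{th:main} applies.
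\end{proof}

\end{document}
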